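\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Necessary and Sufficient Conditions for Stochastic Resonance
in Noisy Non-Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known criterion for stochastic resonance in non-dynamical systems with
intrinsic noise comes from a low-noise expansion and is only sufficient. For
weak and slow signals, we derive conditions valid at every noise level. In a
class of equally correlated noises that contains the Gaussian one and every
symmetric jump noise of Kubo--Anderson type, dichotomous noise gives the
highest signal-to-noise ratio, whatever the system. An explicit necessary and
sufficient criterion follows. For Gaussian noise and a wide class of monotone
systems, we prove that the low-noise criterion is itself necessary, up to a
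change of bias and a factor of three in the correlation time. For sigmoidal
characteristics of the usual types it is exact.
\end{abstract}

\maketitle

Stochastic resonance (SR) \cite{Benzi,RMP} is the improvement that added noise
can bring to the transmission of a periodic signal through a nonlinear system.
It is recognized by an output signal-to-noise ratio (SNR) that is higher at
some nonzero noise level than without the added noise. The effect needs neither
bistability nor any internal dynamics.

Among non-dynamical systems, SR was first found in threshold devices
\cite{Gingl}, in other static nonlinearities \cite{CBG}, and in Poisson pulse
trains with an exponential rate \cite{BV}. Vilar, Gomila, and Rub\'{\i}
\cite{VGR} studied the general model
\begin{equation}
\label{model}
I(t)=H(V)+\xi(t),\qquad \av{\xi(t)\xi(t+\tau)}=G(V)\,\delta(\tau),
\end{equation}
in which the input $V$ controls both the mean $H$ of the output $I$ and the
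intensity $G$ of its intrinsic noise $\xi$. They added to the input a Gaussian
noise of correlation time $\tau_F$ and showed that, for $H'\neq0$, SR appears if
\begin{equation}
\label{vgr}
\tau_F<T\equiv\frac{2H'''G-H'G''}{4H'^3}
\end{equation}
at the operating bias. This inequality fixes the sign of the initial slope of
the SNR. When it fails, it does not tell whether a stronger noise, or a noise
with other statistics, would help.

Later work has treated ion channels \cite{GH} and saturating sensors
\cite{Rousseau}. Conditions that are both necessary and sufficient have been
found for the mutual information and the error probability of threshold units
\cite{Kosko}. For fixed detectors there are improvability conditions
\cite{Chen,Bayram,Duan}, and Chen {\it et al.} \cite{Chen} proved that the
probability of detection is maximized by a noise taking at most two values.
Colored noise has been examined in particular detectors \cite{Duan2}, and
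dichotomous noise in bistable systems \cite{Rozenfeld}. To our knowledge, no
converse of Eq.~(\ref{vgr}) is known outside solvable examples. Nor is it known
which noise of a given correlation time is best for Eq.~(\ref{model}). The
difficulty is that the output spectrum depends on the dynamics of the noise, and
not only on its distribution.

In this Letter we obtain three results, all valid at arbitrary noise level.
First, for every $H$ and $G$, dichotomous noise is optimal in a class that
includes the noise of Ref.~\cite{VGR}. This gives a necessary and sufficient
criterion, Eq.~(\ref{crit}), of which Eq.~(\ref{vgr}) is the infinitesimal
limit. Second, for Gaussian noise alone we prove a converse of
Eq.~(\ref{vgr}), which determines within a factor of three the largest
correlation time compatible with SR [Eq.~(\ref{three})]. Third, we identify
families of systems for which Eq.~(\ref{vgr}) is exact at every bias.

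We take $H$ and $G>0$ to be smooth, with at most exponential growth of the
functions and their derivatives. The origin of $V$ is placed at the operating
bias, and the input is $V(t)=\alpha\sin(\omega_0t)+V_r(t)$. We call the external
noise {\it admissible} if
\begin{equation}
\label{noise}
V_r(t)=X(t)+A(t),
\end{equation}
with $X$ and $A$ stationary and independent. Here $X$ is Gaussian, with zero
mean and correlation function $\sigma^2e^{-|\tau|/\tau_F}$. The term $A$ is a
Kubo--Anderson process \cite{BF}: at Poisson times of rate $1/\tau_F$ it is drawn
afresh from a fixed distribution, which may be any symmetric one with finite
exponential moments. Either term may vanish. Every admissible noise has a
correlation function proportional to $e^{-|\tau|/\tau_F}$. The case $A=0$ is the
Gaussian noise of Ref.~\cite{VGR}, and the case $X=0$, $A=\pm v$ is dichotomous
noise.

As in the derivation of Eq.~(\ref{vgr}), the signal is weak and slow
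($\alpha\to0$, $\omega_0\tau_F\to0$). Let brackets denote averages over $V_r$,
and let $U=\av{H'}$. The mean output oscillates with amplitude $\alpha U$, and
the background under this spectral line is the zero-frequency spectrum of the
unmodulated output. Apart from $\alpha^2$ and a numerical constant, the SNR is
thus
\begin{equation}
\label{snr}
S=\frac{U^2}{\av{G}+2\tau_FK},\qquad
K=\frac1{\tau_F}\int_0^\infty
\mathrm{Cov}\big[H(V_r(0)),H(V_r(\tau))\big]\,d\tau .
\end{equation}
Without external noise it equals $S_0=H'(0)^2/G(0)$. Throughout, we say that a
noise produces SR when $S>S_0$.

To evaluate $K$, write $X=\sigma Z$ and expand
$H(a+\sigma Z)=\sum_nc_n(a)\psi_n(Z)$ in the orthonormal Hermite polynomials
$\psi_n$. Mehler's formula \cite{BL} states that
$\av{\psi_m(Z(0))\psi_n(Z(\tau))}=\delta_{mn}e^{-n\tau/\tau_F}$. Since $A$
survives for a time $\tau$ without being redrawn with probability
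$e^{-\tau/\tau_F}$, we also have
$\av{c_n(A(0))c_n(A(\tau))}=\av{c_n}^2+e^{-\tau/\tau_F}\mathrm{Var}\,c_n$. Hence
\begin{equation}
\label{K}
K=\sum_{n\ge1}\frac{\av{c_n}^2}{n}+\sum_{n\ge0}\frac{\mathrm{Var}\,c_n}{n+1}
\;\ge\;\sigma^2U^2+\mathrm{Var}\,c_0 ,
\end{equation}
where $\av{c_1}=\sigma U$ follows from an integration by parts \cite{spectrum}.
In particular $S<1/(2\tau_F\sigma^2)$, the familiar bound of the output SNR by
the input SNR \cite{DWB}. For Gaussian noise, therefore, $S>S_0$ always entails
a maximum at a finite nonzero noise level.

We now compare the admissible noises with one another. Let
\begin{equation}
h(v)=\frac{H(v)-H(-v)}2,\qquad g(v)=\frac{G(v)+G(-v)}2 .
\end{equation}
Because $V_r$ is symmetric, $U=\av{h'}$ and $\av{G}=\av{g}$. For dichotomous
noise of amplitude $v$, Eq.~(\ref{K}) gives $K=h(v)^2$, so that the SNR is
\begin{equation}
\label{Sd}
S_d(v)=\frac{h'(v)^2}{g(v)+2\tau_Fh(v)^2}.
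\end{equation}
We claim that $M=\sup_vS_d(v)$ bounds $S$ for every admissible noise. We may
assume $0<M<\infty$, since $M=0$ forces $U=0$. With $\lambda=2\tau_FM$, the
definition of $M$ gives
\begin{equation}
\label{point}
h'(v)^2-\lambda h(v)^2\le Mg(v)\qquad\text{for all }v,
\end{equation}
and the claim reads
\begin{equation}
\label{goal}
U^2\le M\av{g}+\lambda K .
\end{equation}
Let $b_n(a)$ be the Hermite coefficients of $h(a+\sigma Z)$. The function $b_0$
is the odd part of $c_0$, and odd and even functions of $A$ are uncorrelated.
Equation (\ref{K}) then implies
\begin{equation}
\label{Kb}
K\ge\sigma^2U^2+\av{b_0^2}.
\end{equation}
There are three cases. If $\sigma=0$, then $b_0=h$ and
$U^2\le\av{h'^2}\le M\av{g}+\lambda\av{h^2}$, which gives Eq.~(\ref{goal}). If
$\lambda\sigma^2\ge1$, Eq.~(\ref{Kb}) alone gives $U^2\le\lambda K$. If
$0<\lambda\sigma^2<1$, we average Eq.~(\ref{point}) using the identities
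$\av{h^2}=\sum_n\av{b_n^2}$ and $\sigma^2\av{h'^2}=\sum_nn\av{b_n^2}$, as in
Chernoff's proof of the Gaussian variance inequality \cite{Chernoff}. All terms
with $n\ge1$ are then nonnegative, and $\av{b_1^2}\ge\av{b_1}^2=\sigma^2U^2$, so
\begin{equation}
\label{chain}
M\av{g}\ge\sum_{n\ge0}\Big(\frac n{\sigma^2}-\lambda\Big)\av{b_n^2}
\ge(1-\lambda\sigma^2)U^2-\lambda\av{b_0^2}\ge U^2-\lambda K .
\end{equation}
This proves the claim. Writing out the inequality $S_d(v)>S_0$, we arrive at our
first result.

{\it (I) For any system of the form (\ref{model}), the supremum of $S$ over all
admissible noises is $\sup_vS_d(v)$. Some admissible noise produces SR if and
only if}
\begin{equation}
\label{crit}
G(0)\,[H'(v)+H'(-v)]^2>2H'(0)^2
\left\{G(v)+G(-v)+\tau_F[H(v)-H(-v)]^2\right\}
\end{equation}
{\it for at least one value of $v$.}

The criterion contains no average and no expansion. For small $v$ the difference
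between its two sides is
$2H'(2H'''G-4\tau_FH'^3-H'G'')\,v^2+O(v^4)$, which reproduces Eq.~(\ref{vgr}).
The proof also shows that, for $0<M<\infty$, a noise with $\sigma>0$ never
attains $M$. This is clear when $\lambda\sigma^2\ge1$. In the remaining case,
equality in Eq.~(\ref{chain}) requires a linear $h$ together with equality in
Eq.~(\ref{point}) for all $v$, which is impossible since $g>0$.

Let us next restrict the noise to be Gaussian, as in Ref.~\cite{VGR}, and ask
how far Eq.~(\ref{vgr}) is from being necessary. We assume $H'>0$ for all $V$
and introduce
\begin{equation}
y(V)=\frac{H'(V)}{\sqrt{G(V)}},\qquad
\ell=\Big(\frac3{\tau_FS_0}\Big)^{1/2}.
\end{equation}
Thus $y^2$ is the SNR without external noise, as a function of the bias. We
choose the units of time and of $V$ so that $\tau_F=3$ and $y(0)=1$, which makes
$\ell=1$. Suppose that, for some $0<\varepsilon\le1$,
\begin{equation}
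\label{hyp}
y''\le2\varepsilon y^3\qquad\text{for }|V|<L\equiv(1-\varepsilon)^{-1/2},
\end{equation}
with $L=\infty$ when $\varepsilon=1$. We will show in three steps that no noise
level then produces SR at $V=0$.

The first step is the bound
\begin{equation}
\label{slope}
|y'(0)|\le1 .
\end{equation}
If it fails we may take $y'(0)=-p<-1$, reflecting $V$ if necessary. As long as
$y'<0$ and $V<L$, Eq.~(\ref{hyp}) gives
$(y'^2-\varepsilon y^4)'=2y'(y''-2\varepsilon y^3)\ge0$, and hence
$y'^2\ge p^2-\varepsilon$. The slope therefore stays below
$-(p^2-\varepsilon)^{1/2}$, and $y$ vanishes at some
$V\le(p^2-\varepsilon)^{-1/2}<L$. This contradicts $y>0$.

The second step compares $y$ with the solution $Y=\sum_nY_nV^n$ of $Y''=2Y^3$
that has the same value and slope at the origin. Its coefficients obey
$(n+2)(n+1)Y_{n+2}=2\sum_{i+j+k=n}Y_iY_jY_k$, and the sum has $(n+2)(n+1)/2$
terms. By Eq.~(\ref{slope}) and induction, $|Y_n|\le1$. Thus $Y$ exists for
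$|V|<1$, and the coefficients of $Y^2$ are bounded by those of $(1-V)^{-2}$. On
this interval the difference $D=y-Y$ satisfies $D''\le kD$, where
$k=2(y^2+yY+Y^2)\ge0$. Writing $x_+=\max(x,0)$ and integrating twice, we get
$D_+(V)\le\int_0^V(V-v)k(v)D_+(v)\,dv$, so $D_+=0$ by Gronwall's lemma.
Consequently $0<y\le Y$, and
\begin{equation}
\label{barrier}
\frac{y(V)^2+y(-V)^2}2\le\frac{(1-V)^{-2}+(1+V)^{-2}}2
=\frac{1+V^2}{(1-V^2)^2},\qquad |V|<1 .
\end{equation}

The third step must deal with the region $|V|\ge1$, which the noise visits and
where we have no bound on $y$. The point is that a large response coming from
that region also generates output noise, through the third Hermite coefficient.
Let $B=\av{H'(\sigma Z)(Z^2-1)}$. An integration by parts gives
$c_3=\sigma B/\sqrt6$, and the terms $n=1,3$ of Eq.~(\ref{K}) yield
\begin{equation}
\label{K3}
\frac1S\ge6\sigma^2+\frac{\av{G}+\sigma^2B^2/3}{U^2}.
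\end{equation}
For $\sigma\ge1$ this already gives $S<1$. For $0<\sigma<1$ we use the weight
$\chi=1-V^2$. The positivity of $H'$, the Cauchy--Schwarz inequality, and
Eq.~(\ref{barrier}) give
\begin{equation}
(1-\sigma^2)U-\sigma^2B=\av{H'\chi}\le\av{H'\chi_+}
\le\sqrt{\av{G}\av{y^2\chi_+^2}}\le\sqrt{\av{G}(1+\sigma^2)} .
\end{equation}
Moving $\sigma^2B$ to the right and applying the Cauchy--Schwarz inequality to
the two terms found there, we obtain
$(1-\sigma^2)^2U^2\le(\av{G}+\sigma^2B^2/3)(1+4\sigma^2)$. Equation (\ref{K3})
becomes
\begin{equation}
\frac1S\ge6\sigma^2+\frac{(1-\sigma^2)^2}{1+4\sigma^2}
=1+\frac{25\sigma^4}{1+4\sigma^2}>\frac1{S_0},
\end{equation}
as announced.

It remains to connect Eq.~(\ref{hyp}) with the function $T(V)$ of
Eq.~(\ref{vgr}). Differentiating $y$ twice, one finds
\begin{equation}
\label{ident}
T=\frac{y''}{2y^3}+\frac1{8y^2}\,\frac{G'}G
\Big(4\frac{H''}{H'}-3\frac{G'}G\Big).
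\end{equation}
Hence $T\ge y''/2y^3$ for the systems in which, at all $V$,
\begin{equation}
\label{class}
H'>0,\qquad\frac{G'}G\Big(4\frac{H''}{H'}-3\frac{G'}G\Big)\ge0 .
\end{equation}
This class contains every characteristic with $H'>0$ and constant intrinsic
noise. More generally, it allows $G=\sum_iQ_iH'^{\gamma_i}$ with $Q_i>0$ and
$0\le\gamma_i\le4/3$. It thus includes the pulse train of Ref.~\cite{BV}
($\gamma=1$) and the saturating conductor of Ref.~\cite{VGR} ($\gamma=1/3$).
Setting $\varepsilon=3/C$ and restoring the units, we have our second result.

{\it (II) Let $H'>0$ everywhere, and suppose that Gaussian noise of some level
produces SR at $V=0$. Then for each $C\ge3$ there is a bias $V$, with
$|V|<\ell\sqrt{C/(C-3)}$, at which $y''/2y^3>\tau_F/C$. For systems of the class
(\ref{class}), Eq.~(\ref{vgr}) holds at that bias with $\tau_F$ replaced by
$\tau_F/C$.}

For $C=4$ the new bias lies within $2\ell$ of the original one, and for $C=3$
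its position is unrestricted. Let $T_*=\sup_VT(V)$, and let $\tau_c$ be the
supremum of the correlation times for which Gaussian noise produces SR at some
bias and some level ($\tau_c=0$ if there are none). In the class (\ref{class}),
Eq.~(\ref{vgr}) and result (II) combine into
\begin{equation}
\label{three}
T_*\le\tau_c\le3T_* .
\end{equation}

Several consequences follow for this class. If $T_*\le0$, then $y$ is concave
and positive on the whole line, hence constant, and Eq.~(\ref{class}) forces
$H''=0$ and $T=0$. The linear system with constant noise is therefore the only
one that never shows SR. At the other extreme, SR survives at all correlation
times if and only if $T$ is unbounded above. When $0<T_*<\infty$,
Eq.~(\ref{slope}) applied at each bias gives $|(1/y)'|\le\sqrt{T_*}$, so that
$\int_0^\infty y\,dV$ diverges. It follows that every system of the class with
$\int_0^\infty H'G^{-1/2}dV<\infty$ shows SR at some bias, however large
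$\tau_F$ may be. This covers all saturating characteristics with $H'>0$ and
constant noise, and accounts for the observation in Ref.~\cite{VGR} that SR is
common among saturating models.

The factor $3$ in Eq.~(\ref{three}) cannot be replaced by $1$. Take $G=1$ and
$H'=1/w$, where $w$ is smooth, positive, convex, and equal to $|1-V|$ for
$|1-V|\ge1/2$. Then $T=w'^2-ww''/2$, so $T_*=T(0)=1$. At $V=0$ one has
$U=1+\sigma^2+3\sigma^4+O(\sigma^6)$ and
$K=\sigma^2U^2+\sigma^4/4+O(\sigma^6)$. For $\tau_F=1$ this gives
$1/S=1-\frac52\sigma^4+O(\sigma^6)$. By continuity, SR persists for some
$\tau_F>T_*$, although Eq.~(\ref{vgr}) is then violated at every bias. Some
restriction on $G$ is also indispensable \cite{needG}.

For many characteristics of practical interest, however, no factor and no change
of bias are needed. By Eqs.~(\ref{snr}) and (\ref{K}), Gaussian noise satisfies
$1/S\ge\av{G}/U^2+2\tau_F\sigma^2$. Equation (\ref{vgr}) is therefore necessary
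as well as sufficient whenever
\begin{equation}
\label{tangent}
\frac{\av{G}}{U^2}\ge\frac1{S_0}-2T_+\sigma^2\qquad\text{for all }\sigma ,
\end{equation}
where $T_+=\max[T(0),0]$.

As a first family, consider
\begin{equation}
\label{sigm}
H'>0,\qquad H'''=\varphi(H'),\qquad G=Q_0+Q_1H',
\end{equation}
where $Q_0,Q_1\ge0$ and $\varphi$ is concave with $\varphi(0)=0$. This comprises
the hyperbolic tangent [$\varphi(u)=4u-6u^2$], the logistic function
($\varphi=u-6u^2$), the error function ($H'=e^{-V^2/2}$, $\varphi=-u-2u\ln u$),
and the exponential and hyperbolic sine ($\varphi=u$), each at any bias. The
average $U$ obeys the heat equation, so Jensen's inequality gives
$dU/d\sigma^2=\av{\varphi(H')}/2\le\varphi(U)/2$. Let $u_0=H'(0)$ and
$q=[\varphi(u_0)/u_0]_+$. Since $\varphi(u)/u$ is nonincreasing,
$d\ln U/d\sigma^2\le q/2$ whenever $U\ge u_0$. Hence
$U\le u_0e^{q\sigma^2/2}$ for all $\sigma$. Using $e^{-x}\ge1-x$, we find
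\begin{equation}
\frac{\av{G}}{U^2}=\frac{Q_0}{U^2}+\frac{Q_1}U
\ge\frac1{S_0}-\frac{q\,(2Q_0+Q_1u_0)}{2u_0^2}\,\sigma^2 .
\end{equation}
This is Eq.~(\ref{tangent}), because here
$T(0)=\varphi(u_0)(2Q_0+Q_1u_0)/4u_0^3$.

The second family is the saturating conductor that was studied numerically in
Ref.~\cite{VGR},
\begin{equation}
\label{sat}
H=\frac{V+V_0}{R\,[1+(V+V_0)^2]^{1/2}},\qquad
G=\frac Q{[1+(V+V_0)^2]^{1/2}},
\end{equation}
for which $T(0)=\frac14QR^2(22V_0^2-5)(1+V_0^2)^{1/2}$. Define
\[
z=\frac v{\sqrt{1+V_0^2}},\qquad \mu=\frac{V_0}{\sqrt{1+V_0^2}},\qquad
\eta=\frac{2\mu z}{1+z^2},\qquad \rho=\sqrt{1-\eta^2},
\]
so that $1+(V_0\pm v)^2=(1+V_0^2)(1+z^2)(1\pm\eta)$. The means
$m_s=[(1+\eta)^{-s}+(1-\eta)^{-s}]/2$ satisfy $m_{1/2}^2=(1+\rho)/2\rho^2$ and
$m_{3/2}=m_{1/2}(2-\rho)/\rho^2$. The function $F=h'^2/g$ is then given by
\begin{equation}
\frac{F}{S_0}=\frac{m_{3/2}^2/m_{1/2}}{(1+z^2)^{5/2}}
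=\frac{[(1+\rho)(2-\rho)/2]^{1/2}(2-\rho)^{3/2}}{\rho^5(1+z^2)^{5/2}}
\le\frac{\rho^{-27/4}}{(1+z^2)^{5/2}} .
\end{equation}
The last step uses $2-\rho\le1/\rho$ and
$(1+\rho)(2-\rho)/2\le1+(1-\rho)/2\le\rho^{-1/2}$. Moreover,
$\rho^2=(1+\beta z^2+z^4)/(1+z^2)^2$ with $\beta=2-4\mu^2$. For $|V_0|\le1$ we
have $0\le\beta\le2$, and Taylor's formula gives
$(1+z^2)^\beta\le1+\beta z^2+z^4$. In that range
$\rho^2\ge(1+z^2)^{-4\mu^2}$, and therefore
\begin{equation}
\label{Fb}
F\le S_0(1+z^2)^\kappa,\qquad
\kappa=\frac{27\mu^2-5}2=\frac{22V_0^2-5}{2(1+V_0^2)} .
\end{equation}
If $V_0^2\le5/22$, then $S_d\le F\le S_0$, and by (I) no admissible noise helps.
If $5/22<V_0^2\le11/16$, then $0<\kappa\le3$, and Bernoulli's inequality gives
$(1+z^2)^\kappa\le(1+\kappa z^2/3)^3$. For Gaussian noise, the Cauchy--Schwarz
inequality now yields
\begin{equation}
\frac{U^2}{\av{G}}\le\av{F}\le S_0\Big(1+x+x^2+\frac59x^3\Big),\qquad
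x=\frac{\kappa\sigma^2}{1+V_0^2}=2T(0)S_0\sigma^2 .
\end{equation}
The reciprocal of the polynomial is at least $1-x$, which proves
Eq.~(\ref{tangent}). Finally, if $V_0^2>11/16$, then $T(0)>3QR^2$, so that
Eq.~(\ref{vgr}) holds for all $\tau_F\le3QR^2$. This completes the proof of our
third result.

{\it (III) At every bias, Eq.~(\ref{vgr}) is necessary and sufficient for
Gaussian noise to produce SR in the systems (\ref{sigm}), for all $\tau_F$, and
in the conductor (\ref{sat}), for $\tau_F\le3QR^2$. The conductor shows SR for
some admissible noise and some $\tau_F$ if and only if $V_0^2>5/22$.}

The parameters of Fig.~1 of Ref.~\cite{VGR} correspond to $\tau_F=QR^2$. The
exact onset of SR in that figure is thus the root of
$(22V_0^2-5)(1+V_0^2)^{1/2}=4$, namely $|V_0|\simeq0.62$. Likewise, a two-state
channel with logistic open probability $H$ and noise $G=QH(1-H)$ benefits from
Gaussian noise if and only if $H(1-H)<Q/(6Q+4\tau_F)$.

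The pulse train of Ref.~\cite{BV}, with $H=G=re^V$, shows that
Eq.~(\ref{crit}) detects enhancement where Eq.~(\ref{vgr}) does not. Gaussian
noise produces SR only for $r\tau_F<1/4$. Equation (\ref{crit}) reduces instead
to $2r\tau_F<\cosh v/(1+\cosh v)$ with $v\neq0$. The exact threshold over all
admissible noises is therefore $r\tau_F=1/2$, twice the Gaussian one. Below it,
$S_d$ approaches the value $1/2\tau_F>S_0$ at large amplitude.

We finally consider the case $H'(0)=0$, which needs no separate treatment.
Equation (\ref{crit}) then holds for some $v$ exactly when $H$ is not even, in
agreement with Ref.~\cite{VGR}, and (I) supplies the best attainable SNR. For
$H=V^3$ and $G=Q$, Gaussian noise gives $S=9\sigma^4/(Q+22\tau_F\sigma^6)$,
whereas $S_d=9v^4/(Q+2\tau_Fv^6)$. The optimal peak exceeds the Gaussian one by
the factor $11^{2/3}\simeq4.9$, for all $Q$ and $\tau_F$.

In summary, the question of whether added noise can raise the weak-signal SNR of
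a noisy non-dynamical system is decided, for all the noises (\ref{noise}) and at
all noise levels, by a single explicit inequality. For Gaussian noise and the
monotone systems (\ref{class}), the criterion of Ref.~\cite{VGR} has a converse
with a universal constant, and in several standard models it gives the exact
boundary of SR. The best constant in Eq.~(\ref{three}) is greater than $1$ and
at most $3$, but we have not determined it. Signals of finite amplitude and
asymmetric noises also lie outside the present analysis.

\begin{thebibliography}{99}
\bibitem{spectrum} The Gaussian component may have any continuous integrable
correlation function $\sigma^2f(\tau)$ with $f(0)=1$ and
$\int_0^\infty f\,d\tau=\tau_F$. The weights $1/n$ and $1/(n+1)$ in
Eq.~(\ref{K}) then become $\tau_F^{-1}\int_0^\infty f^nd\tau$ and
$\tau_F^{-1}\int_0^\infty f^ne^{-\tau/\tau_F}d\tau$. These are nonnegative,
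because products of correlation functions are correlation functions. The
inequality in Eq.~(\ref{K}) is unchanged, and so are results (I) and (III).
Result (II) holds provided that $\int_0^\infty f^3d\tau\ge\tau_F/3$.
\bibitem{needG} Take $H=V+V^3/3$ and $G=(1+2V^2)^{3/2}$. Then
$G''/G=6(1+4V^2)/(1+2V^2)^2$ exceeds $2H'''/H'=4/(1+V^2)$ everywhere, so $T<0$
at every bias. At $V=0$, however, $U^2/\av{G}=(1+\sigma^2)^2/\av{G}$ grows in
proportion to $\sigma$. By Eq.~(\ref{snr}), strong Gaussian noise produces SR
when $\tau_F$ is small enough.
\end{thebibliography}

\end{document}
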